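\documentclass[a4paper, 12pt]{article}
\usepackage{geometry}
\usepackage{amsmath, amsthm, amssymb}
\usepackage{hyperref}

\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\grad}{grad}
\DeclareMathOperator{\Div}{div}
\DeclareMathOperator{\Ric}{Ric}
\DeclareMathOperator{\Rm}{Rm}
\newcommand{\mc}[1]{[\![#1]\!]}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\renewcommand{\labelenumi}{\textup{(\arabic{enumi})}}

\title{A short proof of the scalar curvature trichotomy for multiconformal classes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Otoba and Roos determined when a product of closed Riemannian manifolds $(M_i,g_i)$ of dimension at least two carries a metric $f_1^2g_1\oplus\cdots\oplus f_l^2g_l$ of positive or of nonnegative scalar curvature, the $f_i$ being arbitrary positive functions on the product. We give a short proof of their trichotomy, rigidity included, which needs no pointwise formula for the curvature in terms of the $f_i$. After a conformal change the metric has the same volume element as the direct product, and its total scalar curvature can then be read off from its Levi-Civita connection. When no factor has positive Yamabe constant, the same argument gives the exact supremum of the Yamabe constants of these metrics.
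\end{abstract}

\tableofcontents

\section{Introduction}

The \emph{warped products} of Bishop--O'Neill \cite{BO} and the \emph{conformal changes} of a product metric are special cases of the \emph{twisted products} of Koike \cite{Ko}, in which each factor is rescaled by its own function on the whole product. Otoba--Roos \cite{OR} discovered that this large freedom does not help to produce positive scalar curvature, unless some factor already admits it conformally. The purpose of this article is to give a simple proof of their theorem.

Throughout, manifolds are closed and connected, and metrics and functions are smooth. We write $\Rm^g$, $\Ric^g$, $R^g$, $d\mu^g$ and $[g]$ for the curvature tensor, Ricci tensor, scalar curvature, volume element and conformal class of a metric $g$.

We begin with the two classical facts about conformal classes that the proof uses (cf.~Kazdan--Warner \cite{KW}). Let $(N^n,k)$ be a Riemannian manifold. First, if $n\ge 3$ and $h=\varphi^{4/(n-2)}k$ with $\varphi>0$, then
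\begin{equation}\label{eq:conformal}
\int_N R^h\,d\mu^h=\int_N\left(\frac{4(n-1)}{n-2}\,|d\varphi|_k^2+R^k\varphi^2\right)d\mu^k .
\end{equation}
Second, if $n\ge2$, then $[k]$ contains a metric whose scalar curvature is everywhere positive, identically zero, or everywhere negative, and only one of these possibilities occurs. We call $[k]$ \emph{positive}, \emph{null} or \emph{negative} accordingly. For $n\ge3$ one takes for $\varphi$ a first eigenfunction of the conformal Laplacian, and the cases exclude each other by \eqref{eq:conformal}. For $n=2$ one takes $e^{2w}k$ with $R^k-2\Delta^kw$ constant, and they exclude each other by the Gauss--Bonnet theorem.

Now let $(M^m,g)=(M_1^{m_1},g_1)\times\cdots\times(M_l^{m_l},g_l)$ be a direct product. Following \cite{OR}, its \emph{multiconformal class} is
\[
\mc{g}=\{f_1^2g_1\oplus\cdots\oplus f_l^2g_l\mid f_1,\dots,f_l\colon M\to(0,\infty)\}.
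\]
It is a union of conformal classes, and it depends only on $[g_1],\dots,[g_l]$.

\begin{theorem}[Otoba--Roos {\cite[Theorems 1.1 and 6.1]{OR}}]\label{thm:main}
Suppose that $l\ge2$ and that $m_i\ge2$ for all $i$.
\begin{enumerate}
\item Some metric in $\mc{g}$ has positive scalar curvature if and only if some $[g_i]$ is positive.
\item Some metric in $\mc{g}$ is scalar flat and none has positive scalar curvature if and only if all $[g_i]$ are null. When this holds, every $\tilde g\in\mc{g}$ with $R^{\tilde g}\ge0$ is a direct product of scalar flat metrics.
\item No metric in $\mc{g}$ has nonnegative scalar curvature if and only if no $[g_i]$ is positive and at least one is negative.\footnote{This is the form given in \cite[Theorem 6.1 (3)]{OR}. In \cite[Theorem 1.1 (3)]{OR}, the word ``nonnegative'' in the condition on the factors is a misprint for ``positive''.}
\end{enumerate}
\end{theorem}

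The only earlier proof known to us is the original one.\footnote{All references to \cite{OR} are to the arXiv text of August 2018. We have not consulted the text of the journal version.} It computes in turn the curvature tensor, the Ricci curvature and the scalar curvature of a general metric in $\mc{g}$, by the method of Karcher \cite{Ka}. It then integrates the result by parts against weights $f_1^{q_1}\cdots f_l^{q_l}\,d\mu^g$, and shows that the $l$ coefficient matrices so obtained are negative definite when all $q_i$ vanish \cite[Sects.~3--6]{OR}.

We avoid this computation by choosing, in each conformal class within $\mc{g}$, the metric $h$ with $d\mu^h=d\mu^g$. By \eqref{eq:conformal}, it suffices to bound the total scalar curvature of this one metric. The difference of the Levi-Civita connections of $h$ and $g$ is then trace free, and only the trace of its square survives in the integral. That trace is found at once by splitting the difference into a diagonal part and a skew part. No second derivative of the $f_i$ is ever computed.

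The general identity behind this step is classical. It is a covariant form of the first order Lagrangian that Einstein \cite[\S15]{Ei} used in coordinates of unit determinant. For the splitting of scalar curvature into a divergence and first order terms relative to a general background metric, see Lee--LeFloch \cite[\S2.1]{LL}. Related integral formulas for orthogonal distributions are due to Walczak \cite{Wa} and Rovenski \cite{Ro}. The insight that $d\mu^g$ is the right measure belongs to \cite{OR}, and our Proposition \ref{prop:key} is a special case of the integral formula there. What we add is the reduction to this case and its direct proof.

The reduction also gives a quantitative result. The Yamabe constant $\mu(N,[k])$ is the infimum of the total scalar curvature over the metrics of unit volume in $[k]$; for a surface it equals $4\pi\chi(N)$. In \cite[Sect.~6]{OR} it is asked whether
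\[
\sigma(M,\mc{g})=\sup_{\tilde g\in\mc{g}}\mu(M,[\tilde g])
\]
is negative when all factors have negative Yamabe constant. The answer is yes.

\begin{theorem}\label{thm:sigma}
In the setting of Theorem \ref{thm:main}, suppose that $\mu_i=\mu(M_i,[g_i])\le0$ for all $i$. Then
\[
\sigma(M,\mc{g})=-m\prod_{i=1}^l\left(\frac{|\mu_i|}{m_i}\right)^{m_i/m}.
\]
\end{theorem}

In Sect.~\ref{sect:total} we derive the integral formula, and in Sect.~\ref{sect:trichotomy} we deduce Theorem \ref{thm:main} from it. Sect.~\ref{sect:sup}, which is not needed for the trichotomy, contains the proof of Theorem \ref{thm:sigma}.

\section{Total scalar curvature \`a la Einstein}\label{sect:total}

Let $g$ and $h$ be two metrics on $M$, with Levi-Civita connections $D$ and $\nabla$ respectively. Put $T_XY=\nabla_XY-D_XY$. This is a tensor, and $T_XY=T_YX$. In this section, inner products, norms and gradients refer to $h=\langle\cdot,\cdot\rangle$, and $e_1,\dots,e_m$ is an $h$-orthonormal basis at the point considered. Endomorphisms carry the Hilbert--Schmidt norm. The first lemma does not use a product structure.

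\begin{lemma}\label{lem:einstein}
If $d\mu^h=d\mu^g$, then
\[
\int_MR^h\,d\mu^h=\int_M\sum_{a=1}^m\Big(\Ric^g(e_a,e_a)+\tr\big(T_{e_a}^2\big)\Big)\,d\mu^h .
\]
\end{lemma}

\begin{proof}
The common volume element is parallel for both connections, so $\tr T_X=0$ for every $X$. Since $D=\nabla-T$, the curvature tensors are related by
\[
\Rm^g(X,Y)=\Rm^h(X,Y)-(\nabla_XT)_Y+(\nabla_YT)_X+[T_X,T_Y].
\]
Apply this to $Y$ and use the symmetry of $T$:
\[
\Rm^g(X,Y)Y=\Rm^h(X,Y)Y-(\nabla_XT)_YY+(\nabla_YT)_YX+T_{T_YY}X-T_Y^2X .
\]
Now take the trace in $X$ and sum over $Y=e_1,\dots,e_m$. The third and fourth terms on the right drop out, because $T$, and hence $\nabla_YT$, is trace free. With the globally defined vector field $V=\sum_aT_{e_a}e_a$ we obtain
\[
\sum_a\Ric^g(e_a,e_a)=R^h-\Div^hV-\sum_a\tr\big(T_{e_a}^2\big),
\]
and the divergence integrates to zero.
\end{proof}

From now on $g=g_1\oplus\cdots\oplus g_l$ is a direct product. Let $E_i\subset TM$ be the subbundle tangent to $M_i$, and let $P_i$ be the projection onto $E_i$. It is an orthogonal projection for every metric in $\mc{g}$.

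\begin{proposition}\label{prop:key}
Let $h=e^{2u_1}g_1\oplus\cdots\oplus e^{2u_l}g_l\in\mc{g}$ satisfy $d\mu^h=d\mu^g$, that is, $\sum_im_iu_i=0$. Then
\begin{equation}\label{eq:identity}
\int_MR^h\,d\mu^h=\sum_{i=1}^l\int_M\Big(e^{-2u_i}R^{g_i}-m_i|\grad u_i|^2+2|P_i\grad u_i|^2\Big)\,d\mu^g .
\end{equation}
In particular, if $m_i\ge2$ for all $i$, then
\begin{equation}\label{eq:key}
\int_MR^h\,d\mu^h\le\sum_{i=1}^l\int_Me^{-2u_i}R^{g_i}\,d\mu^g ,
\end{equation}
with equality only if all $u_i$ are constant.
\end{proposition}

\begin{proof}
Define a symmetric endomorphism $S_X$ and a skew endomorphism $A_X$ by
\[
S_XY=\sum_iX(u_i)P_iY,\qquad
A_XY=\sum_i\big(Y(u_i)P_iX-\langle P_iX,Y\rangle\grad u_i\big).
\]
Each $g_i$ is $D$-parallel, so $D_Xh=2\langle S_X\,\cdot\,,\cdot\rangle$. Hence the connection $D+S$ preserves $h$, and so does $D+S+A$. The latter is also torsion free, because $S_XY+A_XY$ is symmetric in $X$ and $Y$. It therefore equals $\nabla$. Thus $T_X=S_X+A_X$ and
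\[
\tr\big(T_X^2\big)=|S_X|^2-|A_X|^2 .
\]
For a unit vector $X\in E_i$, the definitions give
\[
|S_X|^2=\sum_jm_j\,X(u_j)^2,\qquad |A_X|^2=2|\grad u_i|^2-2X(u_i)^2 .
\]
Summing over an orthonormal basis made of $m_i$ vectors from each $E_i$, we find
\[
\sum_a\tr\big(T_{e_a}^2\big)=\sum_jm_j|\grad u_j|^2-2\sum_im_i|\grad u_i|^2+2\sum_i|P_i\grad u_i|^2 .
\]
Since $\sum_a\Ric^g(e_a,e_a)=\sum_ie^{-2u_i}R^{g_i}$, Lemma \ref{lem:einstein} gives \eqref{eq:identity}.

If $m_i\ge2$, then $2|P_i\grad u_i|^2\le m_i|\grad u_i|^2$, and \eqref{eq:key} follows. Equality forces $\grad u_i\in E_i$ everywhere, for every $i$. As $\sum_im_i\grad u_i=0$ and the sum of the $E_i$ is direct, all these gradients then vanish.
\end{proof}

\section{The trichotomy}\label{sect:trichotomy}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Choose each $g_i$ in its conformal class so that $R^{g_i}$ is everywhere positive, identically zero, or everywhere negative. This does not alter $\mc{g}$.

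Suppose first that some $[g_i]$ is positive, say $[g_1]$. Then $\varepsilon^2g_1\oplus g_2\oplus\cdots\oplus g_l$ has scalar curvature $\varepsilon^{-2}R^{g_1}+\sum_{j\ge2}R^{g_j}$, which is positive for small $\varepsilon>0$.

Suppose next that no $[g_i]$ is positive, and that $\tilde g\in\mc{g}$ satisfies $R^{\tilde g}\ge0$. Note that $m\ge4$. Define $\varphi>0$ by $\varphi^{2m/(m-2)}d\mu^{\tilde g}=d\mu^g$. Then $h=\varphi^{4/(m-2)}\tilde g$ lies in $\mc{g}$ and has volume element $d\mu^g$. Writing $h=\bigoplus_ie^{2u_i}g_i$, we get from \eqref{eq:conformal} and \eqref{eq:key}
\begin{align*}
0&\le\int_M\left(\frac{4(m-1)}{m-2}\,|d\varphi|_{\tilde g}^2+R^{\tilde g}\varphi^2\right)d\mu^{\tilde g}\\
&=\int_MR^h\,d\mu^h\le\sum_i\int_Me^{-2u_i}R^{g_i}\,d\mu^g\le0 .
\end{align*}
So equality holds throughout. Hence every $R^{g_i}$ vanishes, and $\varphi$ and all $u_i$ are constant. In other words, all $[g_i]$ are null, and $\tilde g$ is a direct product of constant multiples of the scalar flat metrics $g_i$.

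It follows that if no $[g_i]$ is positive and one is negative, there is no such $\tilde g$. If all $[g_i]$ are null, then $g$ is scalar flat and every such $\tilde g$ is a direct product of scalar flat metrics, so none has positive scalar curvature.

We have proved the three ``if'' statements and the rigidity in (2). The converses follow, because the three conditions on the factors cover all cases, while the three properties of $\mc{g}$ exclude each other.
\end{proof}

\begin{remark}
Whether circle factors may be allowed is asked in \cite[Remark 6.2]{OR}. For $M=M_1\times S^1$ with $m_1\ge2$, counting the circle as null, the theorem follows from another choice of $h$. The positive case is unchanged, so let $R^{g_1}\le0\le R^{\tilde g}$, and take $h\in[\tilde g]$ of the form $g_1\oplus f^2dt^2$. The slices $M_1\times\{t\}$ are totally geodesic, and the Gauss and Jacobi equations give $R^h=R^{g_1}-2f^{-1}\Delta^{g_1}f$. Thus $\int_MR^h\,d\mu^h=\int_MfR^{g_1}\,d\mu^g\le0$. By \eqref{eq:conformal}, $h$ is a constant multiple of $\tilde g$ and $R^h=R^{g_1}=0$. Then $\Delta^{g_1}f=0$, so $f$ depends only on $t$ and $\tilde g$ is a direct product. We make no claim about circle factors when $l\ge3$.
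\end{remark}

\section{The supremum of the Yamabe constants}\label{sect:sup}

Here we use one more classical result: if $\mu(N^n,[k])\le0$, then $[k]$ contains a metric of unit volume with constant scalar curvature $\mu(N,[k])$. For $n\ge3$ this is due to Yamabe \cite{Ya} and Trudinger \cite{Tr}, and for $n=2$ it is the uniformization theorem.

\begin{proof}[Proof of Theorem \ref{thm:sigma}]
Choose each $g_i$ of unit volume with $R^{g_i}\equiv\mu_i$, and put $c=\prod_i(|\mu_i|/m_i)^{m_i/m}$. As in Sect.~\ref{sect:trichotomy}, every conformal class within $\mc{g}$ contains a metric $h=\bigoplus_ie^{2u_i}g_i$ with $\sum_im_iu_i=0$. This metric has unit volume. By \eqref{eq:key} and the weighted inequality of arithmetic and geometric means,
\[
\mu(M,[h])\le\int_MR^h\,d\mu^h\le-m\int_M\sum_i\frac{m_i}{m}\cdot\frac{|\mu_i|e^{-2u_i}}{m_i}\,d\mu^g\le-mc .
\]

For the reverse inequality, let the $u_i$ be constants with $\sum_im_iu_i=0$. Then $h$ has unit volume and constant scalar curvature $s=-\sum_i|\mu_i|e^{-2u_i}\le0$. If $\varphi^{4/(m-2)}h$ also has unit volume, then $\int_M\varphi^2d\mu^h\le1$ by H\"older's inequality, so its total scalar curvature is at least $s$ by \eqref{eq:conformal}. Hence $\mu(M,[h])=s$.

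If all $\mu_i$ are negative, the choice $e^{2u_i}=|\mu_i|/(m_ic)$ satisfies the constraint and gives $s=-mc$. If $\mu_j=0$ for some $j$, let $u_i\to\infty$ for all $i\ne j$, with $u_j$ determined by the constraint. Then $s\to0=-mc$.
\end{proof}

\begin{remark}
For two factors with positive Yamabe constants, the same weighted geometric mean appears, up to a dimensional factor, in the lower bound of Ammann--Dahl--Humbert \cite{ADH} for the Yamabe constant of a direct product.
\end{remark}

\end{document}
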